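\documentclass[12pt,oneside,a4paper,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prtheo}[equation]{Principal bundle theorem}
\newtheorem{pbtheo}[equation]{Pull back theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\V}{\mathfrak{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\from}{\colon}
\newcommand{\minus}{\smallsetminus}

\begin{document}

\title{Function spaces and pull-backs\\ of stratified fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baues and Ferrario proved a principal bundle theorem for stratified
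fibre bundles whose structure category has the NKC property. We replace
this hypothesis by one which is necessary and sufficient. We do the same
for bundles over locally compact bases, and for function spaces with the
compactly generated topology. The three conditions are distinct, and
each of them can fail. We also determine the range of the pull back
theorem: it is governed by the properness of the morphisms and by the
bounding number $\bb$.

\emph{AMS SC}:
55R55 (Fiberings with singularities);
55R10 (Fibre bundles);
54C35 (Function spaces);
54D50 ($k$-spaces);
03E17 (Cardinal characteristics of the continuum).
\end{abstract}

\section{Introduction}

A stratified bundle in the sense of Baues and Ferrario \cite{BF} is built
by gluing ordinary fibre bundles along maps which act on the fibres by
morphisms of a structure category $\V$. Their principal bundle theorem
says that the spaces $X^V$ of admissible maps $V\to X$ are again
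stratified bundles, and that together they form a principal bundle from
which $X$ can be recovered. It is proved under a compactness assumption
on $\V$, the NKC property. This assumption excludes the group
$GL_n(\R)$, the categories of injective and of surjective linear maps,
and the homeomorphism group of the circle. Their pull back theorem is
proved for finitely many strata with countable, locally finite attached
spaces.

In this paper we find the exact hypotheses for both results. The
\emph{principal bundle theorem} \ref{theo:principal} shows that $X^V$ is
a stratified bundle for all $X$ if and only if the object $V$ is
\emph{uniformly tame}. This is a condition on composition in $\V$ alone.
The theorem also shows that the stratification passes to $X^V$ for all
locally compact bases if and only if $V$ is \emph{tame}, and that it
passes to the compactly generated function spaces if and only if $V$ is
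\emph{weakly tame}. The implications
\[
\text{NKC}\ \Longrightarrow\ \text{uniformly tame}\ \Longrightarrow\
\text{tame}\ \Longrightarrow\ \text{weakly tame}
\]
are all strict. Thus the principal bundle theorem holds for $GL_n(\R)$
and for injective linear maps, and over locally compact bases it holds
for every groupoid. For surjective linear maps it is false, even in
compactly generated spaces.

The \emph{pull back theorem} \ref{theo:pullback} needs no assumption on
the number of strata or on the target. It holds whenever $\V$ is proper
or the components of the source have fewer than $\bb$ cells. For every
non-proper $\V$ it fails with exactly $\bb$ cells.

The paper has three parts. Sections \ref{sec:cells} and \ref{sec:stars}
contain preliminaries, among them the weighted neighborhoods of a fibre
on which both proofs rest. The theorems are stated in sections
\ref{sec:principal} and \ref{sec:pullback}, where they are compared with
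earlier work and reduced to propositions proved later. These
propositions occupy sections \ref{sec:function}, \ref{sec:test} and
\ref{sec:pullcells}. Section \ref{sec:examples} gives examples.

\section{Stratified bundles and their cells}\label{sec:cells}

We use the language of \cite[\S\S2--4]{BF}. A \emph{structure category}
is a small category $\V$ with a faithful functor $F$ to topological
spaces, whose values are non-empty, locally compact, second countable
and Hausdorff. We regard objects as spaces and morphisms as maps. The set
$W^V=\hom_\V(V,W)$ carries the compact-open topology. It is separable and
metrizable, and composition is continuous. By a \emph{path} in $W^V$ we
mean a continuous map from $[0,1]$, or its image.

An \emph{$\V$-family} is a map $X\to\bar X$ whose fibres are identified
with objects of $\V$. An \emph{$\V$-map} is a map of total spaces,
covering a map of base spaces, which is a morphism of $\V$ on each fibre.
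An \emph{$\V$-bundle} is a family locally $\V$-isomorphic to a product.
An object $V$ is a family over a point, and $X^V$ is the space of
$\V$-maps $V\to X$. Its topology is generated by the sets
\[
N_{K,U}=\{f : f(K)\subset U\},\qquad K\subset V \text{ compact},\quad
U\subset X\text{ open}.
\]
The space $X^V$ is a family over $\bar X$ for the fibre functor
$F^V=\hom_\V(V,-)$. We use this terminology even if the values of $F^V$
are not locally compact. Since $(W\times R)^V=W^V\times R$ for every
space $R$, the function space of a bundle is a bundle.

\begin{defi}
A \emph{stratified bundle} is a family $X=\lim X_i$ with
$X_{-1}=\emptyset$ and
\[
X_i=M_i\cup_{h_i}X_{i-1}\qquad(i\ge0).
\]
Here $M_i$ is an $\V$-bundle over a CW-complex $\bar M_i$, the family
$A_i$ is its restriction to a subcomplex $\bar A_i$, and
$h_i\from A_i\to X_{i-1}$ is an $\V$-map. Push-outs and limits are formed
in topological spaces, for total spaces and base spaces alike. The base
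$\bar X$ with the data $(\bar M_i,\bar A_i,\bar h_i)$ is a
\emph{stratified space}.
\end{defi}

There may be infinitely many strata, and the $h_i$ need not be cellular.

By \cite[\S8]{BF}, $M_i$ is obtained from $A_i$ by attaching a cell
$W\times D^n$ over each cell of $\bar M_i\minus\bar A_i$. Well-order all
these cells, first by $i$ and then by dimension. This exhibits $X$ as a
\emph{cellular family}, that is, as the result of a well-ordered sequence
of cell attachments along $\V$-maps. We write
\[
\chi_\alpha\from W_\alpha\times D_\alpha\to X,\qquad
\bar\chi_\alpha\from D_\alpha\to\bar X
\]
for the characteristic maps, $S_\alpha$ for the boundary of the disc
$D_\alpha$, and $e_\alpha$ for its interior, which we identify with a
subset of $\bar X$. The families $X_{<\alpha}$ and $X_{\le\alpha}$ are the
unions of the corresponding cells. For $g\in W_\alpha^V$ and
$z\in D_\alpha$, we denote the map $v\mapsto\chi_\alpha(gv,z)$ by
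$\chi_\alpha(g,z)\in X^V$.

The base of a cellular family is a \emph{cell complex}. We use the
following standard facts (see \cite{Hi} for cell complexes). The spaces
$X$ and $\bar X$ are quotients of $\coprod W_\alpha\times D_\alpha$ and
$\coprod D_\alpha$, so they are sequential. They are normal and
Hausdorff, since real functions extend cell by cell. Every compact subset
of $\bar X$ lies in a finite subcomplex. The restriction of $X$ to a
subcomplex is a closed subspace and a cellular family.

\begin{lemma}\label{lemma:compact}
Let $X$ be a cellular family and $L\subset X$ compact. For each $\alpha$
the set of those $w$ with $\chi_\alpha(w,z)\in L$ for some
$z\in e_\alpha$ is relatively compact in $W_\alpha$. Compact subsets of
$X$ and of $X^V$ are metrizable.
\end{lemma}
\begin{proof}
Suppose that $z_j\in e_\alpha$ and that $w_j$ leaves every compact set.
Every subset of $\{(w_j,z_j)\}$ is closed in $W_\alpha\times D_\alpha$
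and misses $W_\alpha\times S_\alpha$. So the points
$\chi_\alpha(w_j,z_j)$ form an infinite closed discrete subset of $X$,
which cannot lie in $L$. This proves the first claim. As $L$ meets only
finitely many open cells, it lies in the image of a compact metric space,
and hence is metrizable. A compact subset of $X^V$ embeds in a countable
product of such sets, by evaluation at a countable dense subset of $V$.
\end{proof}

\section{Weighted stars}\label{sec:stars}

On each object $W$ fix a proper continuous function
$\ell\from W\to[0,\infty)$. Put $W(0)=\emptyset$ and
$W(j)=\{\ell\le j\}$ for $j\ge1$. These sets are compact, and every
compact set lies in one of them. For any numbers $m_j$ there is a
continuous function $\omega\ge0$ on $W$ with
\begin{equation}\label{eq:weight}
\omega\ge m_j\quad\text{on }W(j)\minus W(j-1)\qquad(j\ge1),
\end{equation}
for example a suitable function of $\ell$.

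Let $X$ be a cellular family and $b\in e_\beta$ a point of the base. A
\emph{weight} is a collection of continuous functions
$\omega_\alpha\from W_\alpha\to[0,\infty)$, $\alpha>\beta$. We write
points of $D_\alpha$ as $tx$, with $x\in S_\alpha$ and $0\le t\le1$.
Define $\bar N\subset\bar X$ recursively by
$\bar N\cap\bar X_{\le\beta}=e_\beta$ and
\[
\bar N\cap e_\alpha=\{\bar\chi_\alpha(tx) : 0<t<1,\
\bar\chi_\alpha(x)\in\bar N\}\qquad(\alpha>\beta).
\]
On $N=X|\bar N$ define $r\from N\to W_\beta\times e_\beta$ and
$u\from N\to[0,\infty)$ as follows. Over $e_\beta$ the map $r$ is the
identity and $u=0$. For $\alpha>\beta$ put
\begin{equation}\label{eq:star}
\begin{aligned}
r\chi_\alpha(w,tx)&=r\chi_\alpha(w,x),\\
u\chi_\alpha(w,tx)&=u\chi_\alpha(w,x)+(1-t)\,\omega_\alpha(w).
\end{aligned}
\end{equation}
The restriction of $u$ to $X_{\le\alpha}$ depends only on the
$\omega_\gamma$ with $\gamma\le\alpha$. Let $\pi\from N\to W_\beta$ be
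the first component of $r$. For the constant weight $1$ the function $u$
depends only on the base point, and we call it $\sigma$. Given a compact
neighborhood $\Delta$ of $b$ in $e_\beta$, put
\[
\Sigma=\{y\in\bar N : \bar r(y)\in\Delta,\ \sigma(y)\le\tfrac12\},
\qquad Q_\alpha=S_\alpha\cap\bar\chi_\alpha^{-1}\Sigma .
\]
Finally, for $z\in\bar\chi_\alpha^{-1}\bar N$ let
$\phi_z=\pi\chi_\alpha(-,z)\from W_\alpha\to W_\beta$, and let
$P_\alpha=\{\phi_x : x\in Q_\alpha\}$.

\begin{lemma}\label{lemma:star}
\begin{enumerate}
\item[(i)] The set $N$ is open, $r$ is an $\V$-map, $u$ is continuous,
and the morphism $\phi_z$ depends continuously on $z$.
\item[(ii)] The set $\Sigma$ is a closed neighborhood of $b$. If
$\alpha>\beta$ and $\bar\chi_\alpha(tx)\in\Sigma$, then $t\ge\frac12$
and $x\in Q_\alpha$.
\item[(iii)] The sets $Q_\alpha$ and $P_\alpha$ are compact, and
$P_\alpha$ is contained in finitely many paths in
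$\hom_\V(W_\alpha,W_\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $\alpha>\beta$, the preimage of $\bar N$ in $D_\alpha$ is
the open set $\{tx: t>0,\ \bar\chi_\alpha(x)\in\bar N\}$. Over this set
the formulas \eqref{eq:star} are continuous, and for $t=1$ they agree
with the maps already defined. A quotient map remains a quotient map over
an open set, so (i) follows.

By (i), $\Sigma$ is a neighborhood of $b$. Its preimage in $D_\alpha$ is
\[
\{tx : x\in Q_\alpha,\ \sigma\bar\chi_\alpha(x)+1-t\le\tfrac12\}.
\]
If $\Sigma\cap\bar X_{<\alpha}$ is closed, then $Q_\alpha$ is compact, and
so is this preimage. Induction gives (ii) and the first part of (iii).
For the last claim, cover $Q_\alpha$ by finitely many closed discs in the
open subset $S_\alpha\cap\bar\chi_\alpha^{-1}\bar N$ of the sphere. Each
disc is a continuous image of $[0,1]$.
\end{proof}

\section{The principal bundle theorem}\label{sec:principal}

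Fix an object $V$. For $P\subset {W'}^W$, $O\subset {W'}^V$, $K\subset V$
and $C\subset W$ put
\[
E(P,O,K,C)=\{g\in W^V : g(K)\subset C\text{ and }\phi g\in O
\text{ for some }\phi\in P\}.
\]
This set decreases when $O$ shrinks or $K$ grows. A sequence $g_j$ in
$W^V$ is termed \emph{bounded} if $\bigcup_jg_j(K)$ is relatively compact
for every compact $K\subset V$.

\begin{defi}\label{defi:tame}
\begin{enumerate}
\item[(a)] The object $V$ is \emph{uniformly tame} if for every morphism
$f\from V\to W'$ there are a neighborhood $O$ of $f$ and a compact
$K\subset V$ with the following property. For every morphism
$\phi\from W\to W'$ and every compact $C\subset W$, the set
$E(\{\phi\},O,K,C)$ is relatively compact in $W^V$.
\item[(b)] The object $V$ is \emph{tame} if for every $f\from V\to W'$,
every path $P$ in ${W'}^W$ and every open cover of $W^V$, there are a
neighborhood $O$ of $f$ and a compact $K\subset V$ with the following
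property. For every compact $C\subset W$, finitely many members of the
cover suffice to cover $E(P,O,K,C)$.
\item[(c)] The object $V$ is \emph{weakly tame} if, for every
$\phi\from W\to W'$, each bounded sequence $g_j$ in $W^V$ for which
$\phi g_j$ converges in ${W'}^V$ has a subsequence converging in $W^V$.
\end{enumerate}
\end{defi}

Let $X$ be a stratified bundle. We say that $X^V$ \emph{inherits the
stratification} if, as topological spaces,
\begin{equation}\label{eq:inherit}
X_i^V=M_i^V\cup_{h_i^V}X_{i-1}^V\quad(i\ge0),\qquad X^V=\lim X_i^V .
\end{equation}
In this case $X^V$ is an $(\V,F^V)$-stratified bundle. We say that $X^V$
inherits the stratification \emph{in $k$-spaces} if \eqref{eq:inherit}
holds after each function space $Y$ is replaced by its compactly
generated refinement $kY$. As equations of sets, \eqref{eq:inherit} always
holds.

\begin{prtheo}\label{theo:principal}
Let $V$ be an object of a structure category $\V$.
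\begin{enumerate}
\item[(a)] The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is uniformly tame.
\item[(ii)] $X^V$ inherits the stratification, for every stratified
bundle $X$.
\item[(iii)] For every stratified bundle $X$, the family $X^V$ is an
$(\V,F^V)$-stratified bundle over the stratified space $\bar X$, for some
choice of attached bundles and attaching maps.
\end{enumerate}
\item[(b)] $V$ is tame if and only if $X^V$ inherits the stratification
for every stratified bundle $X$ with locally compact base.
\item[(c)] $V$ is weakly tame if and only if $X^V$ inherits the
stratification in $k$-spaces for every stratified bundle $X$.
\end{enumerate}
If the condition on $V$ fails, then there is a counterexample with two
strata. Its base is a countable bouquet of circles in \textup{(a)}, the
sphere $S^2$ in \textup{(b)}, and the circle in \textup{(c)}.
\end{prtheo}
\begin{proof}
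Apply propositions \ref{propo:quotient} and \ref{propo:k} below to $X$ and
to each $X_i$. They show that, under the respective hypothesis, the spaces
$X^V$ and $X_i^V$, or their refinements in case (c), have the final
topology for the maps $\chi_\alpha$ defined on
$W_\alpha^V\times D_\alpha$. Each of these maps into $X_i^V$ factors
continuously through $M_i^V$ or $X_{i-1}^V$, and each of those into $X^V$
factors through some $X_i^V$. Their domains are metrizable, so the same is
true for the refinements. This gives \eqref{eq:inherit}. Clearly (ii)
implies (iii). The converse implications and the last assertion are
propositions \ref{propo:nec-a}, \ref{propo:nec-b} and \ref{propo:nec-c}.
\end{proof}

Let $X^\circ$ be the $\V^{\mathrm{op}}$-diagram $V\mapsto X^V$. A diagram
is a \emph{principal stratified bundle diagram} \cite[6.13]{BF} if it is a
stratified bundle in the category of diagrams, with representable fibres
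$\hom_\V(-,W)$. The coend $X^\circ\otimes_\V F$ is the quotient of
$\coprod_V X^V\times V$ by the relations $(f\psi,v)\sim(f,\psi v)$.

\begin{coro}\label{coro:principal}
The diagram $X^\circ$ is a principal stratified bundle diagram for every
stratified bundle $X$ if and only if all objects of $\V$ are uniformly
tame. For locally compact $\bar X$ it suffices that they be tame. The
equation $X^\circ\otimes_\V F=X$ holds for every structure category.
\end{coro}
\begin{proof}
The data in \eqref{eq:inherit} are natural in $V$, and colimits of
diagrams are formed objectwise. So the first two claims follow from
\ref{theo:principal}. Evaluation gives a continuous map
$X^\circ\otimes_\V F\to X$. Its inverse $s$ sends a point $y$ over $b$ to
the class of $(\iota_b,y)$, where $\iota_b$ is the inclusion of the fibre.
The map $s$ is continuous because $s\chi_\alpha(w,z)$ is the class of
$(\chi_\alpha(-,z),w)$, which depends continuously on $(w,z)$.
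\end{proof}

\begin{remark}
For NKC categories, \ref{theo:principal}(a)(ii) and the conclusions of
\ref{coro:principal} are due to Baues and Ferrario \cite[6.12, 6.17]{BF}.
They apply them to closed categories of linear maps in \cite{BFK}. To our
knowledge this has remained the most general statement; later work such as
\cite{AFR,Ross} uses different notions of stratified bundle. The case of an
ordinary bundle goes back to Steenrod \cite{St}. The idea of using thinner
and thinner collars over an exhaustion of the fibre is taken from
\cite[\S10]{BF}.

Gepner and Henriques \cite{GH} meet a similar comparison of topologies for
mapping spaces of topological groupoids. For orbits in diagrams of spaces,
the commutation of mapping spaces with cell attachments up to homotopy is
treated by Chorny \cite[Proposition 1.1]{Ch}. The proof there quotes a
strict version in compactly generated spaces. Part (c) and example
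\ref{ex:disc} show that the strict version needs a restriction on the
orbits; they do not contradict the homotopical one.
\end{remark}

\section{The pull back theorem}\label{sec:pullback}

A \emph{stratum-preserving map} $\bar f\from\bar X\to\bar X'$ of
stratified spaces is a map induced by maps of pairs
$\bar g_i\from(\bar M_i,\bar A_i)\to(\bar M_i',\bar A_i')$, compatible
with the attaching maps, which sends $\bar X_i\minus\bar X_{i-1}$ into
$\bar X_i'\minus\bar X_{i-1}'$ for all $i$. Pull-backs carry the subspace
topology of the ordinary product.

The \emph{bounding number} $\bb$ is the least cardinality of a set of
sequences of positive integers which no single sequence eventually
dominates. One has $\aleph_1\le\bb\le2^{\aleph_0}$, and both
$\bb=\aleph_1$ and $\bb>\aleph_1$ are consistent with ZFC \cite{Bl}.

\begin{defi}
The category $\V$ is \emph{proper} if, for every path $(\phi_s)$ in a
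space ${W'}^W$, the map $[0,1]\times W\to W'$,
$(s,w)\mapsto\phi_s(w)$, is proper.
\end{defi}

\begin{pbtheo}\label{theo:pullback}
Let $X'$ be a stratified bundle and $\bar f\from\bar X\to\bar X'$ a
stratum-preserving map. Assume that $\V$ is proper, or that every
component of $\bar X$ has fewer than $\bb$ cells. Then $\bar f^*X'$ is a
stratified bundle with attached bundles $\bar g_i^*M_i'$.

Conversely, if $\V$ is not proper, then there is a stratified bundle over
$S^2$ whose pull-back along the folding map from a bouquet of $\bb$ spheres
is not a stratified bundle.
\end{pbtheo}
\begin{proof}
Put $X=\bar f^*X'$ and $M_i=\bar g_i^*M_i'$. As $\bar f$ is
stratum-preserving, $X$ is obtained as a set by attaching the $M_i$. It
suffices to show that $\coprod M_i\to X$ is a quotient map, since the
hypotheses pass to each $\bar X_i$ and the same conclusion then holds for
each $X_i$.

The components of $\bar X$ are open subcomplexes, so $X$ is sequential by
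proposition \ref{propo:sequential} below. Let $H\subset X$ have closed
preimage in every $M_i$, and let $(a_j,y_j)\in H$ converge to $(a,y)$.
After passing to a subsequence, all $a_j$ lie in one open cell, in the
$i$-th stratum say, and all $y_j$ lie over one open cell of the $i$-th
stratum of $\bar X'$. These points have unique lifts
$\tilde a_j\in\bar M_i$ and $\tilde y_j\in M_i'$, and
$(\tilde a_j,\tilde y_j)\in M_i$. By compactness of discs and lemma
\ref{lemma:compact}, a subsequence of these pairs converges in
$\bar M_i\times M_i'$, hence in the closed subspace $M_i$. The limit lies
in the preimage of $H$ and maps to $(a,y)$. So $H$ is sequentially closed,
and therefore closed.

The converse is proposition \ref{propo:nec-pull}.
\end{proof}

\begin{coro}
Let $\V$ be the category of the spaces $\R^n$ and all linear maps. The
statement that pull-backs of stratified bundles along stratum-preserving
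maps are stratified bundles whenever the source has at most $\aleph_1$
cells is equivalent to $\bb>\aleph_1$. In particular it is independent of
ZFC.
\end{coro}
\begin{proof}
The morphism $\R\to0$ is not proper, so both parts of \ref{theo:pullback}
apply.
\end{proof}

\begin{remark}
The hypotheses of the pull back theorem in \cite[\S4]{BF} imply that
$\bar X$ has countably many cells, so that theorem is contained in
\ref{theo:pullback}. In $k$-spaces, pull-back over a Hausdorff base
preserves colimits, by work of Lewis \cite{Le}. The point of
\ref{theo:pullback} is to decide when the ordinary pull-back already has
the right topology. The use of eventual domination comes from the study of
products of CW-complexes by Dowker \cite{Do}, Tanaka \cite{Ta} and
Brooke-Taylor \cite{BT}, and our counterexample is modelled on Dowker's.
By \cite{BT}, a product of two connected CW-complexes, neither locally
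finite, is a CW-complex only if one of them is countable. In
\ref{theo:pullback} both bases may be uncountable.
\end{remark}

\section{Function spaces of cellular families}\label{sec:function}

We first show that uniform tameness extends from single morphisms to
compact sets of morphisms.

\begin{lemma}\label{lemma:families}
If $V$ is uniformly tame, then $O$ and $K$ in \ref{defi:tame}(a) can be
chosen so that $E(P,O,K,C)$ is relatively compact for all objects $W$ and
all compact sets $P\subset{W'}^W$ and $C\subset W$. Uniformly tame objects
are tame, and tame objects are weakly tame.
\end{lemma}
\begin{proof}
Choose a metric on $W'$, and let $O(K,\delta)$ be the set of morphisms
within distance $\delta$ of $f$ on $K$. These sets form a base of
neighborhoods of $f$. So we may assume that \ref{defi:tame}(a) holds for a
pair $O(K,2\delta)$, $K$. Given $P$ and $C$, choose
$\phi_1,\dots,\phi_l\in P$ such that each $\phi\in P$ is within $\delta$
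of some $\phi_i$ on $C$. Then
\[
E(P,O(K,\delta),K,C)\subset\bigcup_{i=1}^l E(\{\phi_i\},O(K,2\delta),K,C).
\]
This proves the first claim, which implies that $V$ is tame.

Now let $V$ be tame. Suppose that $g_j$ is bounded, has no convergent
subsequence, and satisfies $\phi g_j\to f$. Cover $W^V$ by open sets each
containing $g_j$ for only finitely many $j$. For any $O$ and $K$, and for
compact $C\supset\bigcup g_j(K)$, the set $E(\{\phi\},O,K,C)$ contains
$g_j$ for almost all $j$. This contradicts tameness.
\end{proof}

For a cellular family $X$ let
$q\from\coprod_\alpha W_\alpha^V\times D_\alpha\to X^V$ be the continuous
surjection given by the maps $\chi_\alpha$.

\begin{propo}\label{propo:quotient}
If $V$ is uniformly tame, or if $V$ is tame and $\bar X$ is locally
compact, then $q$ is a quotient map.
\end{propo}
\begin{proof}
Let $G\subset X^V$ have open preimage $G_\alpha$ in each
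$W_\alpha^V\times D_\alpha$, and let $f\in G$ lie over $b\in e_\beta$. We
must show that $G$ is a neighborhood of $f$. In the second case a
neighborhood of $b$ lies in a finite subcomplex, so we may assume that $X$
has finitely many cells.

We use the notation of section \ref{sec:stars}. Choose a closed
neighborhood $O$ of $\pi f$ in $W_\beta^V$ and a set $\Delta$ with
$O\times\Delta\subset G_\beta$, and choose a non-empty compact
$K\subset V$. In the uniformly tame case we require that $O$ and $K$ be as
in lemma \ref{lemma:families}. For a given weight put
\[
T(O,K)=\{f'\in X^V \text{ over }\Sigma : \pi f'\in O,\
u\le1\text{ on }f'(K)\}.
\]
This is a neighborhood of $f$, by lemma \ref{lemma:star} and because $u$
vanishes over $b$. It decreases when $O$ shrinks or $K$ grows.

We choose the functions $\omega_\alpha$ recursively, so that
\begin{equation}\label{eq:induction}
T(O,K)\cap X_{\le\alpha}^V\subset G .
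\end{equation}
In the finite case we allow ourselves to shrink $O$ and enlarge $K$ at each
step. In the uniformly tame case they stay fixed, so that limit ordinals
cause no difficulty. In both cases we end with $T(O,K)\subset G$. For
$\alpha=\beta$ the left side of \eqref{eq:induction} is $O\times\Delta$.

Let $\alpha>\beta$, write $W=W_\alpha$, and assume that
$T(O,K)\cap X_{<\alpha}^V\subset G$. The set
\[
R=\{(g,x)\in W^V\times Q_\alpha : \phi_xg\in O,\
u\chi_\alpha(gv,x)\le1\text{ for all }v\in K\}
\]
is closed, and by assumption it is contained in $G_\alpha$. For $m\ge1$ let
$U_m$ be the set of those $g\in W^V$ for which
\begin{equation}\label{eq:Um}
(g,x)\in R\ \text{ and }\ 1-\tfrac1m\le t\le1
\quad\Longrightarrow\quad(g,tx)\in G_\alpha .
\end{equation}
The complement of $U_m$ is the projection of a closed subset of
$W^V\times Q_\alpha\times[1-\frac1m,1]$ along compact factors. So $U_m$ is
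open. The sets $U_m$ increase. They cover $W^V$, because for fixed $g$ the
set of $x$ with $(g,x)\in R$ is compact.

We claim that there are a closed neighborhood $O'\subset O$ of $\pi f$, a
compact set $K'\supset K$ and integers $m_j$ with
\begin{equation}\label{eq:mj}
E(P_\alpha,O',K',W(j))\subset U_{m_j}\qquad(j\ge1).
\end{equation}
In the uniformly tame case take $O'=O$ and $K'=K$; the sets on the left are
relatively compact by lemma \ref{lemma:families}. In the tame case apply
\ref{defi:tame}(b) to the cover $(U_m)$ and to each of the finitely many
paths of \ref{lemma:star}(iii). Then intersect the resulting neighborhoods
and take the union of the resulting compact sets.

Choose $\omega_\alpha$ as in \eqref{eq:weight} for these $m_j$. Suppose that
$\chi_\alpha(g,tx)\in T(O',K')$ with $t<1$. Then $x\in Q_\alpha$ by
\ref{lemma:star}(ii), and \eqref{eq:star} shows that $\phi_xg\in O'$ and
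$(g,x)\in R$. Let $j$ be least with $g(K')\subset W(j)$. By \eqref{eq:mj}
we have $g\in U_{m_j}$. There is a point $v\in K'$ with
$gv\in W(j)\minus W(j-1)$, and for this point
\[
(1-t)\,m_j\le(1-t)\,\omega_\alpha(gv)\le u\chi_\alpha(gv,tx)\le1 .
\]
Now \eqref{eq:Um} gives $(g,tx)\in G_\alpha$. This proves
\eqref{eq:induction} with $O'$, $K'$ in place of $O$, $K$.
\end{proof}

\begin{propo}\label{propo:k}
If $V$ is weakly tame, then $q$ is a quotient map onto $kX^V$.
\end{propo}
\begin{proof}
The domain of $q$ is metrizable, so $q$ is continuous as a map to $kX^V$.
Let $q^{-1}H$ be closed. Compact subsets of $X^V$ are metrizable by
\ref{lemma:compact}, so it suffices to show that $H$ is sequentially closed.

Let $f_j\in H$ converge to $f$, and let $f$ lie over $b\in e_\beta$. After
passing to a subsequence we have $f_j=\chi_\alpha(g_j,z_j)$ with $\alpha$
fixed, $z_j\in e_\alpha$ and $z_j\to z\in D_\alpha$. For compact
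$K\subset V$ the set $f(K)\cup\bigcup_jf_j(K)$ is compact. Hence $(g_j)$ is
bounded, by lemma \ref{lemma:compact}.

Since $\bar\chi_\alpha(z)=b$, the morphisms $\phi_{z_j}$ are defined for
large $j$, and they converge to $\phi_z$ uniformly on compact sets.
Moreover $\phi_{z_j}g_j=\pi f_j\to\pi f$. As $(g_j)$ is bounded, it follows
that $\phi_zg_j\to\pi f$. By weak tameness a subsequence of $(g_j)$
converges to some $g$. Then $(g,z)\in q^{-1}H$, and $f=\chi_\alpha(g,z)$
because $X^V$ is Hausdorff. So $f\in H$.
\end{proof}

\section{Test bundles}\label{sec:test}

In this section we prove that the conditions in \ref{theo:principal} are
necessary. Put $t_k=1-1/(k+1)$ for $k\ge1$. When $f\in{W'}^V$ is given,
$(O_n)$ denotes a decreasing base of neighborhoods of $f$ in ${W'}^V$.

\begin{lemma}\label{lemma:test}
Let $X$ be obtained from an object $W'$ by attaching cells
$\chi_n\from W_n\times D_n\to X$, $n\ge1$, where the same cell may be listed
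repeatedly. Let $f\in{W'}^V$. Suppose that compact sets $C_n\subset W_n$,
points $x_{n,k}\in S_n$ and morphisms $g_{n,k}\in W_n^V$ satisfy
\[
g_{n,k}(V(n))\subset C_n,\qquad\chi_n(g_{n,k},x_{n,k})\in O_n
\]
for each $n$ and all large $k$. If $G$ is a neighborhood of $f$ in $X^V$,
then for each large $n$ we have $\chi_n(g_{n,k},t_kx_{n,k})\in G$ for all
large $k$.
\end{lemma}
\begin{proof}
We may assume that $G=N_{K,U}$. Let $L$ be a compact neighborhood of $f(K)$
in $U\cap W'$. For large $n$ we have $K\subset V(n)$, and all elements of
$O_n$ map $K$ into $L$. Fix such an $n$. The set
\[
\Lambda=\{(w,x)\in C_n\times S_n : \chi_n(w,x)\in L\}
\]
is compact and lies in the open set $\chi_n^{-1}U$. So
$\chi_n(w,t_kx)\in U$ for all $(w,x)\in\Lambda$ once $k$ is large. Finally
$(g_{n,k}v,x_{n,k})\in\Lambda$ for $v\in K$ and large $k$.
\end{proof}

\begin{propo}\label{propo:nec-a}
If $V$ is not uniformly tame, then there is a stratified bundle $X$ over a
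countable bouquet of circles such that $X^V$ is not an
$(\V,F^V)$-stratified bundle over $\bar X$.
\end{propo}
\begin{proof}
We first choose $f\from V\to W'$, morphisms $\phi_n\from W_n\to W'$ and
compact sets $C_n\subset W_n$ such that no set
$E_n=E(\{\phi_n\},O_n,V(n),C_n)$ is relatively compact.

\emph{Case 1: some space ${W'}^V$ is not locally compact.} Let $f$ be a point
without compact neighborhood. Take $W_n=W'$ and $\phi_n=1$, and let $C_n$ be
a compact neighborhood of $f(V(n))$. Then $E_n$ is a neighborhood of $f$, so
it is not relatively compact.

\emph{Case 2: all spaces $W^V$ are locally compact.} Let $f$ be a morphism
at which \ref{defi:tame}(a) fails, and apply this failure to each pair
$O_n$, $V(n)$.

Choose in $E_n$ a sequence $(g_{n,k})_k$ with no subsequence converging in
$W_n^V$. Let $X$ be obtained from $W'$ by attaching $W_n\times[-1,1]$ along
$\phi_n$ at both ends, for every $n$. Suppose that $X^V$ is a stratified
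bundle. Then it is obtained from ${W'}^V$ by attaching, in some way, bundles
$B_n$ over the intervals $[-1,1]$. Consider
\[
H=\{\chi_n(g_{n,k},t_k) : n,k\ge1\}.
\]
This set misses ${W'}^V$, and by lemma \ref{lemma:test} its closure contains
$f$. We obtain a contradiction by arranging that its preimage in each $B_n$
is closed.

In case 1 the part of $X^V$ over the $n$-th circle is ${W'}^V\times S^1$. The
set $H$ meets it in a closed set, so the preimage of $H$ in $B_n$ is closed.

In case 2 the space $B_n$ is locally compact and second countable. Let
$L_1\subset L_2\subset\cdots$ be compact sets whose interiors cover it. Over
the open interval we may identify $B_n$ with its image in $X^V$. For fixed $k$
the sequence $(\chi_n(g_{n,j},t_k))_j$ has no accumulation point in the fibre
over $t_k$, so one of its terms lies outside $L_k$. Replace $g_{n,k}$ by the
corresponding $g_{n,j}$. Lemma \ref{lemma:test} still applies, and now the
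preimage of $H$ in $B_n$ meets each $L_k$ in a finite set. Hence it is closed.
\end{proof}

\begin{propo}\label{propo:nec-b}
If $V$ is not tame, then there is a stratified bundle $X$ over $S^2$ such that
$X^V$ does not inherit the stratification.
\end{propo}
\begin{proof}
Let \ref{defi:tame}(b) fail for $f\from V\to W'$, a path $P$ in ${W'}^W$ and an
open cover of $W^V$. Choose a countable subcover, and let $U_k$ be the union
of its first $k$ members. For each $n$ there is a compact set $C_n$ such that
$E(P,O_n,V(n),C_n)$ lies in no $U_k$.

Attach a cell $\chi\from W\times D^2\to X$ to $W'$ along a continuous
surjection $S^1\to P$. There are then $g_{n,k}\notin U_k$ and
$x_{n,k}\in S^1$ with $g_{n,k}(V(n))\subset C_n$ and
$\chi(g_{n,k},x_{n,k})\in O_n$. The set
\[
\{(g_{n,k},t_kx_{n,k}) : k\ge n\ge1\}\subset W^V\times D^2
\]
meets each $U_m\times D^2$ in a finite set, and it misses $W^V\times S^1$. So
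its image is closed in the push-out $(W^V\times D^2)\cup{W'}^V$ and does not
contain $f$. By lemma \ref{lemma:test} the closure of this image in $X^V$
contains $f$.
\end{proof}

\begin{propo}\label{propo:nec-c}
If $V$ is not weakly tame, then there is a stratified bundle $X$ over $S^1$
such that $X^V$ does not inherit the stratification in $k$-spaces.
\end{propo}
\begin{proof}
Let $g_k\in W^V$ be bounded, without convergent subsequence, and such that
$\phi g_k\to f\in{W'}^V$. Attach $W\times[-1,1]$ to $W'$ along $\phi$ at both
ends. Lemma \ref{lemma:test} with $g_{n,k}=g_k$ shows that
$\chi(g_k,t_k)\to f$ in $X^V$, and hence in $kX^V$. But these points form a
closed subset of the push-out $(W^V\times[-1,1])\cup{W'}^V$ which does not
contain $f$.
\end{proof}

\section{Pull-backs of cellular families}\label{sec:pullcells}

Here we finish the proof of theorem \ref{theo:pullback}. The map in the next
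proposition is not assumed to respect any filtration.

\begin{propo}\label{propo:sequential}
Let $X$ be a cellular family, $B$ a cell complex and $\bar f\from B\to\bar X$
a continuous map. If $\V$ is proper, or if $B$ has fewer than $\bb$ cells,
then $\bar f^*X$ is sequential.
\end{propo}
\begin{proof}
Let $H\subset\bar f^*X$ be sequentially closed and let $(a,y)\notin H$. Put
$b=\bar f(a)\in e_\beta$, choose any $\Delta$, and use the notation of section
\ref{sec:stars}. Write $B_{\le\alpha}$ and $B_{<\alpha}$ for the preimages of
$\bar X_{\le\alpha}$ and $\bar X_{<\alpha}$. These are closed in $B$, hence
normal and sequential.

The set $H$ meets the fibre over $a$ in a closed set. So $\pi y$ has a compact
neighborhood $L\subset W_\beta$ such that no point $(a,z)\in H$ has
$\pi z\in L$. We construct a weight and a continuous function
$\tau\from B\to[0,\infty)$ with $\tau(a)=0$ such that
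\[
T=\{(c,z)\in\bar f^*X : \bar f(c)\in\Sigma,\ \pi z\in L,\ u(z)\le1,\
\tau(c)\le1\}
\]
misses $H$. Since $T$ is a neighborhood of $(a,y)$, this will show that $H$ is
closed.

The construction is by recursion over the sets $B_{\le\alpha}$. At limit
stages, and at the end, $\tau$ is continuous because a convergent sequence is
mapped by $\bar f$ into finitely many cells.

To start, consider the set of $c\in\bar f^{-1}\Delta$ such that $(c,z)\in H$
for some $z$ with $\pi z\in L$. It is sequentially closed because $L$ is
compact, and it does not contain $a$. Choose $\tau$ on $B_{\le\beta}$ equal to
$2$ on this set and to $0$ at $a$.

Now let $\alpha>\beta$ and $W=W_\alpha$, and assume that $T$ misses $H$ over
$B_{<\alpha}$. Extend $\tau$ from $B_{<\alpha}$ to a continuous function
$\tau_0\ge0$ on $B_{\le\alpha}$. For $j\ge1$ let $Z_j$ be the set of those
$c\in B$ for which there are $x\in Q_\alpha$, $t\in[\frac12,1)$ and
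$w\in W(j)$ with
\begin{equation}\label{eq:Zj}
\begin{gathered}
\bar f(c)=\bar\chi_\alpha(tx)\in\Sigma,\qquad(c,\chi_\alpha(w,tx))\in H,\\
\phi_xw\in L,\qquad u\chi_\alpha(w,x)\le1,\qquad\tau_0(c)\le1 .
\end{gathered}
\end{equation}
The set $Z_j$ is closed in $B$. Indeed, given a convergent sequence in $Z_j$,
pass to a subsequence for which the corresponding $x$, $t$ and $w$ converge.
All conditions in \eqref{eq:Zj} pass to the limit. The limit value of $t$ is
not $1$, since otherwise we would obtain a point of $T\cap H$ over
$B_{<\alpha}$. So $Z_j$ is sequentially closed.

Let $\lambda$ be the continuous function on $B_{\le\alpha}$ which vanishes on
$B_{<\alpha}$ and equals $1-|\bar f(c)|$ when
$\bar f(c)\in e_\alpha\subset D_\alpha$. It is positive on each $Z_j$. We claim
that there are positive integers $m_j$ for which
\[
Z=\bigcup_{j\ge1}\{c\in Z_j : \lambda(c)\le1/m_j\}
\]
is closed in $B$.

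Suppose first that $\V$ is proper. By \ref{lemma:star}(iii), the points $w$
with $\phi_xw\in L$ for some $x\in Q_\alpha$ lie in a compact set. So the
increasing sequence $(Z_j)$ is eventually constant, and we may take $m_j=1$.

Suppose next that $B$ has fewer than $\bb$ cells. For each closed cell $d$ of
$B$ the set $Z_j\cap d$ is compact, so $\lambda>1/m_j^d$ on it for some positive
integer $m_j^d$. Choose $(m_j)$ which eventually dominates every sequence
$(m^d_j)_j$. Then only finitely many terms of the union $Z$ meet a given $d$.
So $Z\cap d$ is closed for all $d$, which proves the claim.

The closed sets $Z$ and $B_{<\alpha}$ are disjoint. Choose a continuous function
$\tau_1\ge0$ on $B_{\le\alpha}$ which is $0$ on $B_{<\alpha}$ and $2$ on $Z$, and
put $\tau=\tau_0+\tau_1$. Choose $\omega_\alpha$ as in \eqref{eq:weight}.

Suppose that $(c,\chi_\alpha(w,tx))\in T\cap H$ with $t<1$, and let
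$w\in W(j)\minus W(j-1)$. By \ref{lemma:star}(ii) and \eqref{eq:star} the
conditions \eqref{eq:Zj} hold, so $c\in Z_j$. Moreover
$\lambda(c)\,m_j\le(1-t)\,\omega_\alpha(w)\le1$. Hence $c\in Z$ and
$\tau(c)\ge2$, a contradiction. So $T$ misses $H$ over $B_{\le\alpha}$.
\end{proof}

\begin{propo}\label{propo:nec-pull}
If $\V$ is not proper, then there is a stratified bundle $X'$ over $S^2$ whose
pull-back to a bouquet of $\bb$ spheres along the folding map is not
sequential. In particular this pull-back is not a stratified bundle.
\end{propo}
\begin{proof}
Let $P$ be a path in ${W'}^W$ for which properness fails. Attach a cell
$\chi\from W\times D^2\to X'$ to $W'$ along a continuous surjection
$S^1\to P$. There are $x_j\in S^1$ and $w_j\in W$ such that $w_j$ leaves every
compact set and $\chi(w_j,x_j)$ converges to a point $y\in W'$.

Index the spheres of the bouquet by a set of $\bb$ sequences $m=(m_j)$, with
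$m_j\ge2$, which no single sequence eventually dominates. The folding map is
stratum-preserving, the vertices being the lowest strata. Over each sphere the
pull-back is a copy of $X'$. In the copy with index $m$ take the points
\[
y_{m,j}=\chi\bigl(w_j,(1-1/m_j)\,x_j\bigr),\qquad j\ge1,
\]
and let $H$ be the set of all these points. It meets each copy in a closed set,
as in the proof of \ref{lemma:compact}. A convergent sequence stays over
finitely many spheres, so $H$ is sequentially closed.

Let $U$ be a neighborhood of the vertex $*$ of the bouquet and $U'$ an open
neighborhood of $y$ in $X'$. For large $j$ there is $n_j\ge j$ such that
$\chi(w_j,tx_j)\in U'$ whenever $1-t\le1/n_j$. Some index $m$ satisfies
$m_j>n_j$ for infinitely many $j$. Along these $j$ the base points of $y_{m,j}$
tend to $*$ in the sphere with index $m$. So $U\times U'$ meets $H$. Hence
$(*,y)$ lies in the closure of $H$, but not in $H$.
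\end{proof}

\section{Examples of tame objects}\label{sec:examples}

If $\V$ has the NKC property \cite[6.5]{BF}, then for each $V$ there is a
compact $K\subset V$ such that $\{g\in W^V:g(K)\subset C\}$ is compact for all
$W$ and all compact $C\subset W$. So every object of an NKC category is
uniformly tame, with $O={W'}^V$. On the other hand, if $V$ is uniformly tame
then all spaces $W^V$ are locally compact, as case 1 of \ref{propo:nec-a}
shows. In particular $F^V$ then has locally compact values, as is required of
a fibre functor in \cite{BF}.

\begin{propo}\label{propo:linear}
Let $\V$ be a category of finite dimensional real vector spaces and linear maps.
The object $V$ is weakly tame if and only if the following holds:
\begin{quote}
if a linear map $g\from V\to W$ is a limit of morphisms, and $\phi g$ is a
morphism for some morphism $\phi\from W\to W'$, then $g$ is a morphism.
\end{quote}
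It is uniformly tame if and only if, in addition, all spaces $W^V$ are locally
compact. The category is proper if and only if all its morphisms are injective.
\end{propo}
\begin{proof}
A sequence is bounded exactly when it is bounded in norm, and then it has a
subsequence converging to a linear map. This gives the first claim. Assume the
displayed condition and local compactness. Let $O$ be a compact neighborhood of
$f$ in ${W'}^V$ and $K$ the unit ball. Then $E(\{\phi\},O,K,C)$ is bounded, and by
the condition it is closed in the space of all linear maps. So it is compact. The
converse follows from \ref{lemma:families} and the remark above. Finally, a linear
map with non-zero kernel is not proper, while a path of injective maps satisfies
$|\phi_sw|\ge\varepsilon|w|$ for some $\varepsilon>0$.
\end{proof}

\begin{example}
All objects are uniformly tame for a closed subgroup of $GL_n(\R)$, and for the
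category of injective linear maps. For $n\ge1$ the group $GL_n(\R)$ is not NKC,
since the scalars $1/j$ map any compact set into a fixed ball and do not
accumulate in the group. (In \cite[6.7]{BF} the group should be assumed closed
among all linear maps.)

In the category of surjective linear maps, which is mentioned in
\cite[\S1]{BFK}, the object $\R$ is not weakly tame. To see this take
$g=0\from\R\to\R$ and $\phi\from\R\to0$.
\end{example}

For groupoids some care is needed, because inversion of homeomorphisms of a locally
compact metrizable space need not be continuous \cite{Di}. It is continuous along
paths. This is a result of Crowell \cite{Cr} on isotopies, and we include a proof.

\begin{lemma}\label{lemma:inverse}
If $(\phi_s)$ is a path of homeomorphisms $W\to W'$, then
$(s,y)\mapsto\phi_s^{-1}y$ is continuous.
\end{lemma}
\begin{proof}
Let $s_j\to s$ and $y_j\to y$. Put $w_j=\phi_s^{-1}y_j$ and $w=\phi_s^{-1}y$, so
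that $w_j\to w$. Suppose that, along a subsequence, $\phi_{s_j}^{-1}y_j$ lies
outside a compact neighborhood $C$ of $w$. As $\theta$ runs from $s_j$ to $s$, the
point $\phi_{s_j}^{-1}\phi_\theta w_j$ runs from $w_j$ to $\phi_{s_j}^{-1}y_j$. So
for large $j$ it meets the frontier of $C$ in a point $z_j$, and
$\phi_{s_j}z_j=\phi_{\theta_j}w_j$ with $\theta_j\to s$. A limit point $z$ of
$(z_j)$ lies on the frontier of $C$ and satisfies $\phi_sz=\phi_sw$. Hence $z=w$,
which is impossible.
\end{proof}

\begin{propo}
A groupoid is proper and all its objects are tame. An object $V$ of a groupoid is
uniformly tame if and only if $V^V$ is locally compact.
\end{propo}
\begin{proof}
By \ref{lemma:inverse} the map $(s,w)\mapsto(s,\phi_sw)$ is a homeomorphism, which
gives properness. Also the map $(s,f')\mapsto\phi_s^{-1}f'$ is continuous. Given an
open cover of $W^V$, finitely many members cover the compact set
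$\{\phi_s^{-1}f : s\in[0,1]\}$. They then cover $\bigcup_s\phi_s^{-1}O$ for a small
neighborhood $O$ of $f$, so $V$ is tame. Every non-empty $W^V$ is homeomorphic to
$V^V$. If $O$ is compact, then $E(\{\phi\},O,K,C)$ lies in the compact set
$\phi^{-1}O$. This gives the last claim.
\end{proof}

In particular $S^1$ is tame, but not uniformly tame, for its group of
homeomorphisms.

\begin{propo}
If all objects of $\V$ are compact, then $\V$ is proper. In this case $V$ is tame if
and only if it is weakly tame, and this holds if and only if every morphism
$\phi\from W\to W'$ induces a proper map $W^V\to{W'}^V$.
\end{propo}
\begin{proof}
The first claim is clear. All sequences are bounded, so weak tameness is the
properness of the induced maps. Assume it, and let $(\phi_s)$ be a path. If
$\phi_{s_j}g_j\to f$ and $s_j\to s$, then $\phi_sg_j\to f$ by uniform convergence.
Hence $(s,g)\mapsto\phi_sg$ is a proper map of metrizable spaces, so it is closed and
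has compact fibres. Given an open cover of $W^V$, let $U$ be a finite union of members
such that $[0,1]\times U$ contains the fibre over $f$. Then $[0,1]\times U$ contains
the preimage of a neighborhood of $f$. So $V$ is tame.
\end{proof}

\begin{example}\label{ex:disc}
In the category of all embeddings between given compact metrizable spaces, every
object is tame. Indeed, if $\phi g_j$ converges to an embedding $f$, then $g_j$
converges to the embedding $\phi^{-1}f$.

In the category of all maps between a circle and a point, the circle is not weakly
tame, because its space of self-maps is not compact. The failure can be seen on the
stratified bundle $X=D^2\to[0,1]$ given by the radius. For $V=S^1$ the space $X^V$ is
metrizable, while the push-out is the cone on a non-compact metrizable space and is
not first countable.
\end{example}

\begin{example}
Let $\V$ consist of $\C$ and a point, with all holomorphic maps. By Montel's theorem
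$V=\C$ is weakly tame. It is not tame. The functions $g_{n,k}(z)=n+(z/n)^k$, with
$n,k\ge1$, form a closed discrete set, as one sees by evaluating at $0$ and at $2n$.
Choose an open cover of $\hom_\V(\C,\C)$ each member of which contains at most one of
them, and let $\phi$ be the map to the point. If $K$ lies in the disc of radius $n$ and
$C$ is the closed disc of radius $n+1$, then $E(\{\phi\},O,K,C)$ contains $g_{n,k}$ for
all $k$.
\end{example}

Thus each of the three implications displayed in the introduction is strict.

\begin{thebibliography}{99}

\bibitem{AFR} D.~Ayala, J.~Francis and N.~Rozenblyum,
\emph{A stratified homotopy hypothesis}, arXiv:1502.01713.

\bibitem{BF} H.-J.~Baues and D.~L.~Ferrario,
\emph{Stratified fibre bundles}, arXiv:math/0208185.

\bibitem{BFK} H.-J.~Baues and D.~L.~Ferrario,
\emph{$K$-theory of stratified vector bundles}, arXiv:math/0208186.

\bibitem{Bl} A.~Blass,
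\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010.

\bibitem{BT} A.~D.~Brooke-Taylor,
\emph{Products of CW complexes}, arXiv:1710.05296.

\bibitem{Ch} B.~Chorny,
\emph{Localization with respect to a class of maps I: Equivariant localization
of diagrams of spaces}, arXiv:math/0312196.

\bibitem{Cr} R.~H.~Crowell,
\emph{Invertible isotopies}, Proc. Amer. Math. Soc. \textbf{14} (1963).

\bibitem{Di} J.~J.~Dijkstra,
\emph{On homeomorphism groups and the compact-open topology},
Amer. Math. Monthly \textbf{112} (2005).

\bibitem{Do} C.~H.~Dowker,
\emph{Topology of metric complexes}, Amer. J. Math. \textbf{74} (1952).

\bibitem{GH} D.~Gepner and A.~Henriques,
\emph{Homotopy theory of orbispaces}, arXiv:math/0701916.

\bibitem{Hi} P.~S.~Hirschhorn,
\emph{Model categories and their localizations},
Amer. Math. Soc., 2003, Chapter~10.

\bibitem{Le} L.~G.~Lewis, Jr.,
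\emph{Open maps, colimits, and a convenient category of fibre spaces},
Topology Appl. \textbf{19} (1985).

\bibitem{Ross} E.~Ross,
\emph{Stratified vector bundles: examples and constructions}, arXiv:2303.04200.

\bibitem{St} N.~Steenrod,
\emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem{Ta} Y.~Tanaka,
\emph{Products of CW-complexes}, Proc. Amer. Math. Soc. \textbf{86} (1982).

\end{thebibliography}

\end{document}
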